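\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathscr{C}^\infty}
\newcommand{\cCc}{\mathscr{C}^\infty_c}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Td}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
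\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Range}
\DeclareMathOperator{\dist}{dist}

\title[Local spectral asymptotics of Toeplitz operators]
{Sharp local spectral asymptotics of Toeplitz operators on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact CR manifold of dimension $2n+1$, let $\Pi$ be the
Szeg\H{o} projection on lower energy $(0,q)$-forms, and let $T$ be a
self-adjoint realization of a first order Toeplitz operator $\Pi P\Pi$. We
describe the kernel of $f(T)$ on the open set where the Levi form is
non-degenerate and the symbol of $T$ does not vanish. Both may degenerate
elsewhere, and the spectrum need not be discrete. The description uses at most
two complex phases and two amplitudes, none of which depends on $f$. When $\Pi$
preserves smoothness, we obtain the full expansion of $\chi(k^{-1}T)$ for every
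Schwartz function $\chi$, the full expansion in spectral windows of width
$k^\vartheta$ for every $\vartheta\in(0,1)$, and the off-diagonal asymptotics
of the sharp spectral projector with the optimal remainder $O(k^n)$. The last
result also holds on the boundary of every smoothly bounded pseudoconvex domain
in $\C^{n+1}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Preliminaries}
\subsection{Introduction and main results}
On the boundary of a strictly pseudoconvex domain, the Szeg\H{o} projection
$\Pi$ is a Fourier integral operator with complex phase \cite{BSj76,MS75}. As a
consequence, the Toeplitz operators $\Pi P\Pi$ have a spectral theory parallel
to that of pseudodifferential operators, which was developed by Boutet de
Monvel--Guillemin \cite{BG81}. Herrmann--Hsiao--Marinescu--Shen \cite{HHMS23}
proved that $\chi(k^{-1}\Pi P\Pi)$ is a semi-classical Fourier integral operator
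when $P$ has order one and positive symbol and $\chi\in\cCc(\R_+)$. Shen
\cite[Theorem 1.1]{Sh25} extended this to $(0,q)$-forms on compact Levi
non-degenerate CR manifolds, where two oscillatory integrals appear.

These theorems require that the Levi form be non-degenerate and the operator be
elliptic at every point. They also require a smooth cut-off which has width
comparable to $k$ and vanishes near the origin. The aim of this paper is to
replace the first two assumptions by local ones and to remove the restrictions
on the cut-off.

Throughout, $(X,T^{1,0}X)$ is a compact orientable CR manifold of dimension
$2n+1$, $n\geq1$, with characteristic form $\alpha$, Levi distribution
$HX=\ker\alpha$ and Levi form $\mathcal L(U,V)=\frac i2d\alpha(U,\ol V)$. We fix
a volume form $dV$. We also fix a Hermitian metric on $\C TX$ which is real on
real vectors and satisfies $T^{1,0}X\perp T^{0,1}X$ and $|\alpha|=1$, and we
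write $dv$ for its volume form. For $q\in\{0,\dots,n\}$ and $\lambda>0$ we put
\[
\Pi:=\one_{[0,\lambda]}(\Box_b^{(q)}),\qquad \cH:=\Ran\Pi,\qquad
\cH^\infty:=\cH\cap\Omega^{0,q}(X),
\]
where $\Box_b^{(q)}$ is the Gaffney extension of the Kohn Laplacian. We assume
one of the following.
\begin{itemize}
\item[(A)] $\Pi$ maps $\Omega^{0,q}(X)$ into itself.
\item[(B)] $X$ is the boundary of a smoothly bounded pseudoconvex domain in
$\C^{n+1}$, $q=0$, and $\cH=\ker\ol\pr_b$.
\end{itemize}
In (B) the equality $\cH=\ker\ol\pr_b$ holds for small $\lambda$, because
$\ol\pr_b$ has closed range \cite{Ko86}. Condition (A) holds on every
non-degenerate $X$. It also holds for the usual Szeg\H{o} projection of a
pseudoconvex domain of finite type \cite{Bo87} or of a convex domain
\cite{BSt91}, and for an arbitrary Levi form in the presence of a transversal CR
circle action, see \S\ref{s:ex}.

Let $P\in L^1_{\rm cl}(X;T^{*0,q}X)$ be formally self-adjoint, with principal
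symbol $\sigma_P$. A \emph{realization} of $\Pi P\Pi$ is a self-adjoint operator
$T$ in $\cH$ whose domain contains $\cH^\infty$ and which equals $\Pi P$ there.
If $X$ is non-degenerate, every $P$ has exactly one realization
(Theorem~\ref{thm:esa}). If $P$ is semibounded and $\cH^\infty$ is dense in
$\cH$, one can take the Friedrichs extension. (Density is clear under (A), and
under (B) it is a known consequence of Kohn's weighted estimates. Our proofs do
not use it.) We extend $f(T)$ by zero on $\cH^\perp$. In particular
$e^{isT}=\Pi$ at $s=0$.

Let $X_-$, respectively $X_+$, be the open set where $\mathcal L$ is
non-degenerate with exactly $q$ negative, respectively positive, eigenvalues.
Let $\nu=\pm$ and $x\in X_\nu$. We denote by $\tau_x^\nu$ the orthogonal
projection of $T_x^{*0,q}X$ onto the line spanned by the wedge product of the
$(0,1)$-covectors dual to these $q$ eigendirections. We define $p_\nu(x)\in\R$
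by
\[
\tau_x^\nu\,\sigma_P(\nu\alpha_x)\,\tau_x^\nu=p_\nu(x)\,\tau_x^\nu .
\]
The \emph{Levi elliptic set} is the open set
\[
D:=\{x\in X:\ \mathcal L_x\text{ is non-degenerate, and }p_\nu(x)\neq0
\text{ whenever }x\in X_\nu\}.
\]
On $D\cap X_\nu$ we put $\epsilon_\nu:=\operatorname{sgn}p_\nu$ and
$\beta_\nu:=\nu\alpha/|p_\nu|$, and we let $g^\nu_s$ be the Reeb flow of the
contact form $\beta_\nu$. The hypothesis of \cite{Sh25} is that $D=X$, $p_->0$
and $p_+<0$. Writing $\jb\mu=(1+\mu^2)^{1/2}$, we can state the main result.

\begin{theorem}\label{thm:main}
Assume {\rm(A)} or {\rm(B)}, let $T$ be any realization of $\Pi P\Pi$, and let
$x_0\in D$. There are a coordinate neighborhood $\Omega$ of $x_0$ and, for each
$\nu$ with $x_0\in X_\nu$, a function $\Phi_\nu\in\cC(\Omega\times\Omega,\C)$
and a classical symbol $a^\nu(x,y,t)\sim\sum_{j\geq0}a_j^\nu(x,y)t^{n-j}$,
vanishing for $t\leq1$, with the following properties. We have
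\begin{gather}
\im\Phi_\nu\geq0,\qquad \Phi_\nu(x,y)=0\iff x=y,\qquad
d_x\Phi_\nu(x,x)=-d_y\Phi_\nu(x,x)=\beta_\nu(x),\label{eq:Phi}\\
\Phi_\nu(x,g_s^\nu x)=-s\ \text{ for small }s,\qquad
a_0^\nu(x,x)=\frac{|\det\mathcal L_x|}{2\pi^{n+1}}\,\frac{dv}{dV}(x)\,
\frac{\tau_x^\nu}{|p_\nu(x)|^{n+1}}.\label{eq:a0}
\end{gather}
Put
\begin{equation}\label{eq:K}
K(x,y,\mu):=\sum_{\nu:\ x_0\in X_\nu}e^{i\epsilon_\nu\mu\Phi_\nu(x,y)}
a^\nu(x,y,\epsilon_\nu\mu),\qquad\mu\in\R.
\end{equation}
Then for every Schwartz function $f$ the kernel of $f(T)$ is smooth on
$\Omega\times\Omega$, and for all integers $\ell\geq0$, $N\geq1$,
\begin{equation}\label{eq:main}
\Big\|f(T)(x,y)-\int_\R f(\mu)\,(K+r)(x,y,\mu)\,d\mu
\Big\|_{\mathscr C^\ell(\Omega\times\Omega)}
\leq C_{\ell,N}\int_\R\jb\mu^{n+\ell}\,|f^{(N)}(\mu)|\,d\mu .
\end{equation}
Here $C_{\ell,N}$ and $r$ do not depend on $f$, and
$r=\frac1{2\pi}\int e^{-is\mu}\check r(s)\,ds$ for a compactly supported
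continuous map $\check r$ from $\R$ to the smooth kernels on
$\ol\Omega\times\ol\Omega$. Under {\rm(A)} the map $\check r$ is smooth, so
that $r=O(\jb\mu^{-\infty})$ in the $\cC$-topology.

Near a point $(x_0,y_0)\in D\times D$ with $x_0\neq y_0$, the same conclusions
hold with $K=0$.
\end{theorem}

The same function $K$ describes sharp cut-offs.

\begin{theorem}\label{thm:sharp}
In the situation of Theorem~\ref{thm:main}, for all $k\geq1$ and all intervals
$J\subset[-k,k]$,
\begin{equation}\label{eq:sharp}
\Big\|\one_J(T)(x,y)-\int_JK(x,y,\mu)\,d\mu
\Big\|_{\mathscr C^\ell(\Omega\times\Omega)}\leq C_\ell\,k^{n+\ell}.
\end{equation}
Suppose moreover that for each $\nu$ with $x_0\in X_\nu$ the orbit $g_s^\nu x_0$
exists in $D$ for all $s\in\R$ and is not periodic. Then, as $k\to+\infty$,
\begin{equation}\label{eq:two}
\one_{\pm[0,k]}(T)(x_0,x_0)=\sum_{\nu:\ \epsilon_\nu=\pm1}
\Big(\frac{k^{n+1}}{n+1}\,a_0^\nu(x_0,x_0)+\frac{k^n}{n}\,a_1^\nu(x_0,x_0)\Big)
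+o(k^n).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:sc}
In the situation of Theorem~\ref{thm:main}, the following hold on
$\Omega\times\Omega$ in the $\cC$-topology as $k\to+\infty$.
\begin{enumerate}
\item[(i)] For every Schwartz function $\chi$,
\begin{equation}\label{eq:sc}
\chi(k^{-1}T)(x,y)=\sum_\nu\int_0^{+\infty}e^{ikt\Phi_\nu(x,y)}\,
k\,a^\nu(x,y,kt)\,\chi(\epsilon_\nu t)\,dt+R_k(x,y).
\end{equation}
Under {\rm(A)} we have $R_k\sim\sum_{j\geq0}k^{-j}\chi^{(j)}(0)\,r_j$, and
under {\rm(B)} we have $R_k=\chi(0)\,r_0+o(1)$. The $r_j$ are smooth kernels
independent of $\chi$.
\item[(ii)] Assume {\rm(A)}, and let $\chi\in\cCc((-1,1))$ and
$0<\vartheta<1$. Uniformly for $k^\vartheta\leq w\leq k/2$,
\[
\chi\Big(\frac{T\mp k}{w}\Big)(x,y)
=\int_\R\chi\Big(\frac{\mu\mp k}{w}\Big)K(x,y,\mu)\,d\mu+O(k^{-\infty}).
\]
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:weyl}
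If $D=X$, then $T$ has discrete spectrum, and the number of its eigenvalues in
$\pm[0,k]$, counted with multiplicity, is
\[
\frac{k^{n+1}}{2\pi^{n+1}(n+1)}\sum_\nu\int_{\{x\in X_\nu:\ \pm p_\nu(x)>0\}}
\frac{|\det\mathcal L_x|}{|p_\nu(x)|^{n+1}}\,dv+O(k^n).
\]
\end{corollary}

To recover the expansion of \cite[Theorems 1.1 and 1.2]{Sh25} near the diagonal,
take $D=X$ and $\chi\in\cCc(\R\setminus\{0\})$ in \eqref{eq:sc}, and replace $t$
by $|p_\nu(x)|t$. The phases become $|p_\nu(x)|\Phi_\nu$, and the coefficient of
$k^{n+1-j}$ in the amplitude is
\[
A_j^\nu(x,y,t)=|p_\nu(x)|^{n+1-j}\,a_j^\nu(x,y)\,t^{n-j}\,\chi(p_\nu(x)t).
\]
No derivative of $\chi$ occurs. On strictly pseudoconvex manifolds,
Chang--Herrmann--Hsiao \cite[Theorem 1.3]{CHH24} write the off-diagonal
coefficients as infinite series in the derivatives of $\chi$. They eliminate the
derivatives when $P$ is given by a Reeb field preserving the CR structure and
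the volume form; see also \cite{PS26} for this Sasakian case. The examples in
\S\ref{s:ex} show that the remainder in \eqref{eq:sharp} is optimal, that
Corollary~\ref{cor:sc}(ii) fails for bounded $w$, and that $\chi(k^{-1}T)$ need
not have a continuous kernel where $p_\nu=0$. Under (B) alone, we do not know
whether the term $o(1)$ in Corollary~\ref{cor:sc}(i) can be improved.

Sharp cut-offs have been studied before for elliptic operators on strictly
pseudoconvex manifolds. There Corollary~\ref{cor:weyl} is the Weyl law of
\cite[\S13]{BG81}. Pointwise Weyl laws were proved by Paoletti \cite{Pa08} on
circle bundles of positive line bundles and by Zelditch \cite{Ze20} on Grauert
tubes. For scaling asymptotics of smoothed projectors on Grauert tubes we refer
to Chang--Rabinowitz \cite{CR22} and Paoletti \cite{Pa23}. We are not aware of
an earlier result of this kind which allows both the Levi form and the symbol to
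degenerate away from the point under consideration.

In place of the resolvent expansion of \cite{HHMS23,Sh25} we use H\"ormander's
wave equation method \cite{Ho68}. For \eqref{eq:two} we add the long time
argument of Duistermaat--Guillemin \cite{DG75}, in the pointwise form of
\cite{SZ02}. The ansatz for $e^{isT}$ is Zelditch's dynamical Toeplitz operator
\cite{Ze97}, and the local structure of $\Pi$ is due to Hsiao \cite{Hs10} and
Hsiao--Marinescu \cite{HM17}. Two further steps are needed in our setting. The
first is a division lemma along the graph of the flow (Lemma~\ref{lem:van}),
which extends the diagonal case of Galasso--Hsiao \cite[Lemma 4.1]{GH23}. The
second is a comparison of the parametrix with $e^{isT}$ which uses only $L^2$
information outside $D$ (\S\ref{s:wave}).

\subsection{Tools from microlocal analysis}
We write $\|\cdot\|$ for the $L^2$-norm, $\|\cdot\|_N$ for Sobolev norms,
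$D_s=-i\pr_s$, and $\hat f(s)=\int e^{-is\mu}f(\mu)d\mu$. Classical symbols in
$t$ are taken to vanish for $t\leq1$. A function is \emph{flat} on a set if all
its derivatives vanish there. A tilde over an amplitude denotes an almost
analytic extension. We write $A\equiv A'$ if $A-A'$ has a smooth kernel. For
families depending on $s$, this includes smoothness in $s$.

Let $\Omega\subset X$ be open and let $I$ be an open interval. A family $V(s)$,
$s\in I$, is \emph{regular} if it maps $\cCc(\Omega)$ continuously to
$\cC(I\times X)$ and the adjoint family maps $\cC(X)$ continuously to
$\cC(I\times\Omega)$. Here and below the bundle $T^{*0,q}X$ is omitted. For
families $A(s),A'(s):\cCc(\Omega)\to L^2(X)$ we write $A\approx A'$ on $\Omega$
if
\[
\|(A(s)-A'(s))u\|\leq C_N\|u\|_{-N}\quad\text{for every }N,
\]
with $C_N$ uniform as long as $s$ and $\supp u$ stay in compact sets. This
relation is preserved by left composition with operators which are uniformly
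bounded on $L^2(X)$. It is also preserved by right composition with a regular
family whose values are supported in a fixed compact subset of $\Omega$. Indeed,
by duality such a family is locally uniformly bounded from each $H^{-N}$ to some
$H^{-N'}$.

We shall change phases as follows. Let $\psi,\omega$ be smooth functions with
$\im\psi\geq0$, $\im(\omega\psi)\geq0$, $\re\omega>0$, and $d\psi\neq0$ where
$\psi=0$. Then for every $j\in\Z$,
\begin{equation}\label{eq:change}
\int_1^{+\infty}e^{it\omega\psi}\omega^{j+1}t^jdt
\equiv\int_1^{+\infty}e^{it\psi}t^jdt .
\end{equation}
To see this, put $\omega_c=1-c+c\omega$ for $0\leq c\leq1$. Then
$\omega_c\neq0$, $\im(\omega_c\psi)\geq0$, and
\[
\pr_c\big(e^{it\omega_c\psi}\omega_c^{j+1}t^j\big)
=(\omega-1)\,\omega_c^j\,\pr_t\big(e^{it\omega_c\psi}t^{j+1}\big).
\]
Integration in $t$ and $c$ gives \eqref{eq:change}.

\subsection{Szeg\H{o} projections on the non-degenerate part}
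The following theorem is contained in \cite[Part I]{Hs10} and
\cite[\S3 and Theorem 4.1]{HM17}; see also \cite[\S\S1.1 and 1.4]{Sh25}. It
makes no assumption on the Levi form outside $\ol\Omega$.

\begin{theorem}\label{thm:HM}
Let $\Omega$ be a small coordinate ball on whose closure $\mathcal L$ is
non-degenerate. There are properly supported operators
$S_\pm\in L^0_{\frac12,\frac12}(\Omega;T^{*0,q}X)$ such that on $\Omega$
\[
\Pi\equiv\mathbf S:=S_-+S_+,\qquad S_\nu^2\equiv S_\nu^*\equiv S_\nu,\qquad
S_\nu S_{-\nu}\equiv0 .
\]
If $\Omega\not\subset X_\nu$, then $S_\nu=0$. Otherwise
$S_\nu(x,y)\equiv\int_0^{+\infty}e^{it\varphi_\nu(x,y)}s^\nu(x,y,t)dt$, where
$s^\nu$ is classical of order $n$,
\begin{gather*}
s_0^\nu(x,x)=\frac{|\det\mathcal L_x|}{2\pi^{n+1}}\frac{dv}{dV}(x)\,\tau_x^\nu,\\
\im\varphi_\nu\geq0,\qquad\varphi_\nu(x,y)=0\iff x=y,\qquad
d_x\varphi_\nu(x,x)=-d_y\varphi_\nu(x,x)=\nu\alpha(x).
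\end{gather*}
Each point of $\Omega$ is the origin of coordinates $x=(z,x_{2n+1})$,
$y=(z',y_{2n+1})$, with $z,z'\in\C^n$ and $\alpha(0)=dx_{2n+1}$, such that for
$x_{2n+1}=y_{2n+1}=0$
\begin{equation}\label{eq:hess}
\varphi_\nu=i\sum_{j=1}^n\Big(|l_j|\,|z_j-z_j'|^2
-\nu\,l_j\,(\ol z_jz_j'-z_j\ol z_j')\Big)+O(|(z,z')|^3).
\end{equation}
Here $l_1,\dots,l_n$ are the eigenvalues of the Levi form at that point.
\end{theorem}

By \eqref{eq:hess}, $\im(\varphi_\nu)''_{xx}(x,x)$ is positive definite on
$H_xX$. The mixed terms in \eqref{eq:hess} are $-2i\sum|l_j|\zeta_j\ol\zeta_j'$,
where $\zeta_j$ is $z_j$ or $\ol z_j$ according to the sign of $\nu l_j$. Hence
the bilinear form $(\varphi_\nu)''_{xy}(x,x)$ on $\C H_xX\times\C H_xX$ has rank
$n$. If $\cZ_x$ is its left kernel, then
\begin{equation}\label{eq:Z}
\text{its right kernel is }\ol\cZ_x,\qquad\cZ_x\oplus\ol\cZ_x=\C H_xX .
\end{equation}
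These facts are unchanged when $\varphi_\nu$ is multiplied by a positive
function.

The next lemma is the only global information on $\Pi$ needed in case (B).

\begin{lemma}\label{lem:glob}
We have $\Pi\approx\mathbf S$ on $\Omega$. Under {\rm(A)} or {\rm(B)}, there is
an operator $R$ with smooth kernel on $X\times\Omega$ such that $\mathbf S+R$
maps $\cCc(\Omega)$ into $\cH^\infty$.
\end{lemma}
\begin{proof}
For $u\in\cCc(\Omega)$ we have
\[
\|(\Pi-\mathbf S)u\|^2
=\big((\Pi-\mathbf S^*\Pi-\Pi\mathbf S+\mathbf S^*\mathbf S)u\,\big|\,u\big).
\]
The operator on the right is smoothing on $\Omega$ by Theorem~\ref{thm:HM}. This
proves the first claim.

Under (A) we take $R=\Pi-\mathbf S$. Let $u\in\cCc(\Omega)$ and
$u_\eta=e^{i\jb{y,\eta}}u$. We have just seen that
$\|Ru_\eta\|=O(\jb\eta^{-\infty})$. By the closed graph theorem $\Pi$ is
continuous on $\Omega^{0,q}(X)$, so each $\|Ru_\eta\|_{2N}$ grows at most
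polynomially. Therefore
$\|Ru_\eta\|_N^2\leq C\|Ru_\eta\|\,\|Ru_\eta\|_{2N}=O(\jb\eta^{-\infty})$, and
the kernel of $R$ is smooth on $X\times\Omega$.

Under (B), the range of $\ol\pr_b$ on $L^2(X)$ is closed, and every smooth form
in it equals $\ol\pr_bh$ for some $h\in\cC(X)$; see \cite{Ko86} and
\cite[Chapter 9]{CS01}. So $\ol\pr_b$ maps $\cC(X)$ onto the Fr\'echet space
$\mathcal R=\Omega^{0,1}(X)\cap\Ran\ol\pr_b$. Since $\ol\pr_b\Pi=0$ and
$\mathbf S$ is properly supported, $\ol\pr_b\mathbf S$ has a smooth kernel on
$X\times\Omega$. Approximating Dirac masses by test functions, we see that
$y\mapsto(\ol\pr_b\mathbf S)(\cdot,y)$ belongs to $\cC(\Omega,\mathcal R)$. For
a Fr\'echet space $F$ we have $\cC(\Omega,F)=\cC(\Omega)\widehat\otimes_\pi F$,
and $\widehat\otimes_\pi$ preserves surjections of Fr\'echet spaces
\cite[Chapters 43, 44 and 50]{Tr67}. Hence there is a smooth kernel $R$ on
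$X\times\Omega$ with $\ol\pr_bR=-\ol\pr_b\mathbf S$.
\end{proof}

\section{Toeplitz operators and their wave groups}
In this part we construct $e^{isT}$ near a point of $D$ for small $s$. The first
two subsections set up the calculus, and the third one compares the parametrix
with the true wave group.

\subsection{Fourier integral operators of Szeg\H{o} type along a Reeb flow}
Fix $\nu$, a point $x_0\in X_\nu$ and a small coordinate ball $\Omega\ni x_0$.
We choose a unitary frame of $T^{*0,q}X$ in which $\tau=\tau^\nu$ is a constant
matrix, and coordinates with $\alpha(\pr_{x_{2n+1}})\neq0$. For a positive
function $\Lambda\in\cC(\Omega)$ we put
\[
\beta=\nu\Lambda\alpha,\qquad\varphi(x,y)=\Lambda(x)\varphi_\nu(x,y),\qquad
S=S_\nu .
\]
After rescaling $t$ we have
\begin{equation}\label{eq:S}
S(x,y)\equiv\int_0^{+\infty}e^{it\varphi(x,y)}e(x,y,t)dt,\qquad
e_0(x,x)=\Lambda(x)^{n+1}s_0^\nu(x,x).
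\end{equation}
Let $g_s$ be the Reeb flow of $\beta$, so that $g_s^*\beta=\beta$. The letter
$\kappa_s$ stands for either $g_s$ or the identity, and
$\Gamma_\kappa=\{(s,x,y):y=\kappa_sx\}$.

\begin{definition}
A \emph{$\kappa$-phase} is a smooth function $\psi(s,x,y)$ near $\Gamma_\kappa$
with $\im\psi\geq0$ such that on $\Gamma_\kappa$
\[
\psi=0,\qquad d_x\psi=\beta(x),\qquad d_y\psi=-\beta(y),\qquad
\im\psi''_{xx}>0\text{ on }H_xX .
\]
For $m\in\Z$, $\cA^m(\psi)$ is the space of matrix valued kernels which are
smooth off $\Gamma_\kappa$ and near $\Gamma_\kappa$ have the form
\[
H(s,x,y)\equiv\int_0^{+\infty}e^{it\psi}h(s,x,y,t)dt,\qquad
h\sim\sum_{j\geq0}h_j(s,x,y)t^{n+m-j}.
\]
\end{definition}

Thus $\varphi$ is an $\mathrm{id}$-phase and $\varphi(g_sx,y)$ is a $g$-phase.
The Hessian in $x$ of $(\re\psi)^2+\im\psi$ is positive definite on
$\Gamma_\kappa$. Hence $|\psi|\geq c|y-\kappa_sx|^2$ near $\Gamma_\kappa$, and
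\begin{equation}\label{eq:flat}
\text{every function which is flat on $\Gamma_\kappa$ is a smooth multiple of
$\psi$.}
\end{equation}

Since $d_x\psi$ and $d_y\psi$ do not vanish, the elements of $\cA^m(\psi)$ are
regular families once they are cut off near $\Gamma_\kappa$. Composition at
fixed $s$ is therefore well defined modulo smooth kernels, associative, and
local along the graphs. We work over $|s|<\delta$ and $y\in\Omega_0$, where
$x_0\in\Omega_0\Subset\Omega$ and $g_s\ol\Omega_0\subset\Omega$ for
$|s|\leq\delta$. Only finitely many phases will occur. We choose $\delta$ and
$\Omega_0$ small enough for these phases, and by locality they need not be
shrunk for particular amplitudes.

Part (iii) of the next lemma is a variant of \cite[Theorem 5.4]{HM17}.

\begin{lemma}\label{lem:nf}
Let $\psi$ be a $\kappa$-phase and $H\in\cA^m(\psi)$. Near a point of
$\Gamma_\kappa$ write $(s,x,y)=(\theta,u)$, where $\theta$ is one of the
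coordinates or its negative, and $\pr_\theta\psi>0$ at that point.
\begin{enumerate}
\item[(i)] We have $\psi=\omega\cdot(\theta+\phi(u))$ with $\re\omega>0$ and
$\im\phi\geq0$. Moreover
\[
H\equiv\int_0^{+\infty}e^{it(\theta+\phi(u))}b(u,t)dt,
\]
where $b$ is classical of order $n+m$ and $b_0=\omega^{-n-m-1}h_0$ modulo
$\psi$.
\item[(ii)] $H\in\cA^{m-1}(\psi)$ if and only if $h_0$ is a multiple of $\psi$.
In particular the symbol $[H]_m:=h_0|_{\Gamma_\kappa}$ is well defined.
\item[(iii)] Suppose that $[H]_m$ vanishes nowhere and that $H\in\cA^m(\psi')$
for another $\kappa$-phase $\psi'$. Then $\psi'=\omega'\psi$ with $\omega'=1$ on
$\Gamma_\kappa$. Consequently $\psi$ and $\psi'$ define the same spaces $\cA^j$
and the same symbols.
\end{enumerate}
\end{lemma}
\begin{proof}
The factorization is the Malgrange preparation theorem \cite[\S7.5]{Ho03}, and
$\omega=\pr_\theta\psi>0$ at the given point. At $\theta=-\re\phi(u)$ we have
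$0\leq\im\psi=\re\omega\cdot\im\phi$, so $\im\phi\geq0$. By \eqref{eq:change} we
may pass to the phase $\theta+\phi$. By the Malgrange division theorem, a smooth
function is the sum of a function of $u$ and a multiple of $\theta+\phi$, on a
neighborhood which depends only on $\phi$. Integration by parts in $t$ lowers
the order of the second summand by one. Iterating and taking an asymptotic sum,
we obtain (i). The same integration by parts gives the ``if'' part of (ii).

Suppose now that $H$ has a second representation as in (i), with data $\phi'$
and $b'$. Both integrals are defined for all $\theta\in\R$. Outside a small
neighborhood of the given value of $\theta$ they are smooth and rapidly
decreasing in $\theta$, by integration by parts in $t$. So their difference is a
Schwartz function of $\theta$ depending smoothly on $u$. Taking the Fourier
transform gives $e^{it\phi}b-e^{it\phi'}b'=O(t^{-\infty})$ with all
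$u$-derivatives. If $(\theta_0,u_0)\in\Gamma_\kappa$, then
$\phi(u_0)=\phi'(u_0)=-\theta_0$ is real. Hence
\begin{equation}\label{eq:cmp}
\pr_u^\gamma\big(b-e^{it(\phi'-\phi)}b'\big)(u_0,t)=O(t^{-\infty})
\quad\text{for every }\gamma .
\end{equation}
If $\phi'=\phi$ and $b'$ has lower order, \eqref{eq:cmp} shows that $b_0$ is flat
on $\Gamma_\kappa$. With \eqref{eq:flat} this proves (ii).

In (iii), \eqref{eq:cmp} gives $b_0'(u_0)=b_0(u_0)\neq0$. If $\phi'-\phi$
vanished at $u_0$ to a finite order $j\geq1$, then some derivative of order $j$
in \eqref{eq:cmp} would be of exact size $t^{n+m+1}$. So $\phi'-\phi$ is flat on
$\Gamma_\kappa$, and $\psi'=\omega'\psi$ by \eqref{eq:flat}. Comparing
differentials gives $\omega'=1$ on $\Gamma_\kappa$. The last assertion follows
from \eqref{eq:change}.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\psi_j$ be a $\kappa^j$-phase, $j=1,2$, where at least one $\kappa^j$ is
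the identity, and put $\kappa=\kappa^2\circ\kappa^1$. There is a $\kappa$-phase
$\psi_1\#\psi_2$ such that $H_1H_2\in\cA^{m_1+m_2}(\psi_1\#\psi_2)$ for all
$H_j\in\cA^{m_j}(\psi_j)$. The leading coefficient of $H_1H_2$ is
\begin{equation}\label{eq:lead}
c(s,x,y)\,\Td h_{1,0}(s,x,w_c)\,\Td h_{2,0}(s,w_c,y).
\end{equation}
Here $c$ is a non-vanishing scalar function whose restriction to $\Gamma_\kappa$
does not depend on the $H_j$ or the $m_j$, and $(w_c,\sigma_c)(s,x,y)$ is the
almost analytic critical point in $(w,\sigma)$ of
\[
F=\sigma\psi_1(s,x,w)+\psi_2(s,w,y).
\]
On $\Gamma_\kappa$ we have $w_c=\kappa_s^1x$ and $\sigma_c=1$.
\end{lemma}
\begin{proof}
The kernel of $H_1H_2$ is an integral in $(w,t_1,t)$ with phase
$t_1\psi_1+t\psi_2$. It is smooth off $\Gamma_\kappa$, and near a point of
$\Gamma_\kappa$ only those $w$ close to $\kappa^1_sx$ contribute singularities.
There $d_w\psi_1$ is close to $-\beta$ and $d_w\psi_2$ is close to $\beta$. So
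integration by parts in $w$ removes the region $t_1/t\notin[\frac12,2]$. In the
remaining region we put $t_1=t\sigma$, and the phase becomes $tF$.

At a point of $\Gamma_\kappa$, the function $F$ has the real critical point
$(\kappa_s^1x,1)$ with critical value $0$. Keep $(s,y)$ fixed, displace $x$ by
$v\in H_xX$, and displace $(w,\sigma)$ by $(\dot w,\dot\sigma)$. To second
order,
\[
F=-\dot\sigma\,\beta(\dot w)+G(z,z),\qquad z=(v,\dot w),
\]
where $G$ is a complex symmetric bilinear form. Since $\im\psi_j$ vanishes to
second order on $\Gamma_{\kappa^j}$, for real $z$ we have
\[
2\im G(z,z)=\im(\psi_1)''_{xx}\big(v-(d\kappa^1_s)^{-1}\dot w\big)
+\im(\psi_2)''_{xx}(\dot w),
\]
with the Hessians viewed as quadratic forms. So $\im G(z,\ol z)>0$ for every
non-zero $z\in\C HX\times\C HX$.

The critical point equations of this quadratic expression imply that
$\dot w\in\C HX$ and that $G(z,(0,w'))=0$ for all $w'\in\C HX$. For $v=0$ we
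take $w'=\ol{\dot w}$ and find $\dot w=0$, and then $\dot\sigma=0$. Thus the
critical point is non-degenerate. For real $v\neq0$ we have
$z-\ol z\in\{0\}\times\C HX$. So the critical value $G(z,z)$ equals
$G(z,\ol z)$, which has positive imaginary part.

Let $\psi_1\#\psi_2$ be the almost analytic critical value of $F$. Its imaginary
part is non-negative by \cite[Lemma 2.1]{MS75}, and its differential on
$\Gamma_\kappa$ is that of $F$. By the last paragraph it is a $\kappa$-phase.
The complex stationary phase formula \cite[Theorem 2.3]{MS75} in the $2n+2$
variables $(w,\sigma)$ now gives a classical amplitude of order
$(n+m_1)+(n+m_2)+1-(n+1)$ with leading coefficient \eqref{eq:lead}. The factor
$c$ depends on $m_1$ only through a power of $\sigma_c$.
\end{proof}

\subsection{Symbolic calculus of Toeplitz operators}
Let $g_s^*S$ be the family with kernel $S(g_sx,y)$, and put
\[
W(s):=S\circ g_s^*S,\qquad\Psi:=\varphi\#\big(\varphi(g_s\,\cdot,\cdot)\big).
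\]
By Lemma~\ref{lem:comp}, $W\in\cA^0(\Psi)$, and $[W]_0$ is a nowhere vanishing
multiple of $\tau$. In this subsection $(\psi,\kappa)$ denotes either
$(\varphi,\mathrm{id})$ or $(\Psi,g)$.

We have $S^2\equiv S$ and $SW\equiv WS\equiv W$. By Lemma~\ref{lem:nf}(iii),
$\varphi\#\psi$ and $\psi\#\varphi$ are therefore multiples of $\psi$ by
functions equal to $1$ on $\Gamma_\kappa$. So composition with
$\cA^{m'}(\varphi)$ on either side maps $\cA^m(\psi)$ to $\cA^{m+m'}(\psi)$.
Formula \eqref{eq:lead} remains valid with the phase $\psi$, after a change of
$c$ off $\Gamma_\kappa$. The same three identities determine $c$ on
$\Gamma_\kappa$. They show that if $H\in\cA^m(\psi)$ and $Q\in\cA^{m'}(\varphi)$
has symbol $b\,[S]_0$ with a scalar function $b$, then
\begin{equation}\label{eq:prod}
[QH]_{m+m'}=b(s,x)\,\tau\,[H]_m,\qquad[HQ]_{m+m'}=b(s,y)\,[H]_m\,\tau .
\end{equation}
We put
\[
\cT^m(\psi):=\{H\in\cA^m(\psi):\ SH\equiv HS\equiv H\}.
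\]
By \eqref{eq:prod}, the symbol of an element of $\cT^m(\psi)$ is a scalar
multiple of $\tau$. If $M\in L^m_{\rm cl}$, the expansion of a
pseudodifferential operator acting on a complex exponential \cite[\S2]{MS75}
shows that $MS\in\cA^m(\varphi)$ with symbol $\sigma_M(\beta)[S]_0$. Hence, as
in \cite[Theorem 4.4]{GH23},
\begin{equation}\label{eq:toep}
SMS\in\cT^m(\varphi),\qquad[SMS]_m=\tau\,\sigma_M(\beta)\,\tau\,[S]_0 .
\end{equation}
By \eqref{eq:Z} and continuity, we may assume that $\delta$ is so small that
\begin{equation}\label{eq:trans}
d\kappa_s(\cZ_x)+\ol\cZ_y=\C H_yX\quad\text{on }\Gamma_\kappa .
\end{equation}

\begin{lemma}\label{lem:van}
If $H\in\cT^m(\psi)$ and $[H]_m=0$, then $H\in\cT^{m-1}(\psi)$.
\end{lemma}
\begin{proof}
The claim is local along $\Gamma_\kappa$. By division and integration by parts
we may assume that $h_0$ does not depend on $y_{2n+1}$. We show by induction
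that $h_0=O(|y-\kappa_sx|^j)$ for every $j\geq1$. The lemma then follows from
\eqref{eq:flat} and Lemma~\ref{lem:nf}(ii). The case $j=1$ is the hypothesis.

Assume the claim for some $j$. Fix $(s,x,y)\in\Gamma_\kappa$ and put
$L=d\kappa_s(x)$. At fixed $s$, the Taylor expansion of $h_0$ in the
displacement $(v,v')$ of $(x,y)$ begins with $\mathsf h(v'-Lv)$. Here
$\mathsf h$ is a homogeneous matrix valued polynomial of degree $j$ on
$\C^{2n+1}$, independent of the last variable. We must prove that $\mathsf h=0$.

By $SH\equiv H$, \eqref{eq:lead} and Lemma~\ref{lem:nf}(ii), there is a smooth
$b$ with
\[
h_0-c\,\Td e_0(x,w_c)\,\Td h_0(s,w_c,y)=b\,\psi .
\]
The left side vanishes to order $j$ at the given point, and $\psi$ has the
non-zero linear part $\beta(v)-\beta(v')$. So $b$ vanishes to order $j-1$, and
the part of degree $j$ of $b\psi$ is zero on $\C H_xX\times\C H_yX$. On this
space we thus have
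\begin{equation}\label{eq:poly}
\mathsf h(v'-Lv)=c\,e_0(x,x)\,\mathsf h\big(v'-L\,dw_c(v,v')\big),
\end{equation}
where $dw_c$ is extended complex linearly.

The differential of $(w_c,\sigma_c)$ is the unique solution of the linearization
of the critical point equations
\[
\varphi(x,w)=0,\qquad\sigma\,d_w\varphi(x,w)+d_w\psi(s,w,y)=0 .
\]
Take $(v,v')=(Z,0)$ with $Z\in\cZ_x$. Then $Z\varphi=\beta(Z)=0$. The covector
$\varphi''_{xy}(Z,\cdot)$ vanishes on $\C H_xX$, so it is a multiple of
$d_w\varphi=-\beta$. Hence the linearized equations are solved by a variation of
$\sigma$ alone, and $dw_c(Z,0)=0$. By \eqref{eq:poly}, the restriction of
$\mathsf h$ to $\C H_yX$ is invariant under translation by $L\cZ_x$.

In the same way, $HS\equiv H$ gives
\[
\mathsf h(v'-Lv)=c'\,\mathsf h\big(dw_c'(v,v')-Lv\big)\,e_0(y,y)
\]
on $\C H_xX\times\C H_yX$, where $w'_c$ is determined by $\psi(s,x,w)=0$ and
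$\sigma\,d_w\psi(s,x,w)+d_w\varphi(w,y)=0$. For $Z'\in\ol\cZ_y$ the covector
$\varphi''_{xy}(\cdot,Z')$ is a multiple of $\beta$, by \eqref{eq:Z}. So
$dw'_c(0,Z')=0$, and the restriction of $\mathsf h$ to $\C H_yX$ is invariant
under $\ol\cZ_y$ as well.

By \eqref{eq:trans} this restriction is constant, and it is zero because
$j\geq1$. Since $\pr_{y_{2n+1}}$ is transversal to $H_yX$ and $\mathsf h$ does
not depend on the last variable, $\mathsf h=0$.
\end{proof}

As a first application, we show that self-adjointness does not require
ellipticity.

\begin{theorem}\label{thm:esa}
If $X$ is non-degenerate, then {\rm(A)} holds, and $\Pi P\Pi$ is essentially
self-adjoint on $\cH^\infty$ for every formally self-adjoint
$P\in L^1_{\rm cl}(X;T^{*0,q}X)$.
\end{theorem}
\begin{proof}
In this case $\Pi$ is smoothing off the diagonal, see \cite[\S4]{HM17} and
\cite[Theorem 1.6]{Sh25}. By Theorem~\ref{thm:HM} it is bounded on all Sobolev
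spaces, so (A) holds. We use the calculus above with $\Lambda=1$. By
\eqref{eq:toep} and Lemma~\ref{lem:van}, an $s$-independent element of
$\cT^m(\varphi)$ is a finite sum of operators $SMS$ with $M$ of order at most
$m$, plus a kernel of any prescribed finite smoothness. So it has order $m$ in
the Sobolev scale.

Let $M=(1+\nabla^*\nabla)^{1/2}$ for a connection $\nabla$ on $T^{*0,q}X$, and
put $T_M=\Pi M\Pi$, $T_P=\Pi P\Pi$. Products which contain both $S_-$ and $S_+$
are smoothing, because the wave front sets are disjoint. By \eqref{eq:prod} and
Lemma~\ref{lem:van}, the operator $\Pi M^{-1}T_M-\Pi$ has order $-1$, and the
commutator $T_PT_M-T_MT_P$ has order $1$.

By the first fact, any $u\in\cH$ orthogonal to $T_M\cH^\infty$ is smooth. It is
then zero, since $T_M\geq1$ on $\cH^\infty$. Thus $T_M$ is essentially
self-adjoint on $\cH^\infty$. The two facts also give, for $u\in\cH^\infty$,
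\[
\|T_Pu\|\leq C\|u\|_1\leq C'\|T_Mu\|,\qquad
|((T_PT_M-T_MT_P)u|u)|\leq C\|u\|_{1/2}^2\leq C'(T_Mu|u).
\]
These are the hypotheses of Nelson's commutator theorem
\cite[Theorem X.37]{RS75}, whose conclusion is that $T_P$ is essentially
self-adjoint on $\cH^\infty$.
\end{proof}

\subsection{Expansion of the wave group}\label{s:wave}
Now let $x_0\in D\cap X_\nu$ and $\Omega\Subset D$. We take
$\Lambda=1/|p_\nu|$, so that $\beta=\beta_\nu$ and $g_s=g_s^\nu$.

\begin{theorem}\label{thm:par}
There is $U\in\cT^0(\Psi)$ with $(D_s-\epsilon_\nu SPS)U\equiv0$ and
$U(0)\equiv S$. Near $(0,x_0,x_0)$,
\begin{equation}\label{eq:U}
U(s,x,y)\equiv\int_0^{+\infty}e^{it(s+\Phi_\nu(x,y))}a^\nu(x,y,t)dt,
\end{equation}
where $\Phi_\nu$ and $a^\nu$ satisfy \eqref{eq:Phi} and \eqref{eq:a0}.
\end{theorem}
\begin{proof}
Put $\mathsf L=D_s-\epsilon_\nu SPS$. By \eqref{eq:toep} and the choice of
$\beta$, we have $[\epsilon_\nu SPS]_1=[S]_0$. Differentiating
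$\Psi(s,x,g_sx)=0$ shows that $\pr_s\Psi=1$ on $\Gamma_g$. Hence $D_sW$ and
$\epsilon_\nu SPSW$ both lie in $\cT^1(\Psi)$, and both have the symbol $[W]_0$.
By Lemma~\ref{lem:van}, $\mathsf LW\in\cT^0(\Psi)$. We parametrize $\Gamma_g$ by
$(s,y)$ and write $[\mathsf LW]_0=c(s,y)[W]_0$.

Let $S^{(j)}$ be obtained from \eqref{eq:S} by multiplying the amplitude by
$t^{-j}$. For a smooth scalar function $b_j(s,y)$ put
$Q_j=S\,b_j(s,\cdot)\,S^{(j)}S\in\cT^{-j}(\varphi)$. Its symbol is $b_j[S]_0$,
and $D_sQ_j\in\cT^{-j}(\varphi)$ has the symbol $(D_sb_j)[S]_0$. By
\eqref{eq:prod},
\[
\mathsf L(WQ_j)=(\mathsf LW)Q_j+WD_sQ_j\in\cT^{-j}(\Psi),\qquad
[\mathsf L(WQ_j)]_{-j}=(D_sb_j+cb_j)[W]_0 .
\]
We first solve $D_sb_0+cb_0=0$ with $b_0(0,\cdot)=1$. Then $(WQ_0)(0)\equiv S$,
and $\mathsf L(WQ_0)\in\cT^{-1}(\Psi)$ by Lemma~\ref{lem:van}. Suppose that
$\mathsf L\sum_{i<j}WQ_i$ lies in $\cT^{-j}(\Psi)$, and write its symbol as
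$c_j[W]_0$. We solve $D_sb_j+cb_j=-c_j$ with $b_j(0,\cdot)=0$. Then $Q_j(0)=0$,
and $\mathsf L\sum_{i\leq j}WQ_i\in\cT^{-j-1}(\Psi)$ by Lemma~\ref{lem:van}.
These linear equations are solvable on all of $(-\delta,\delta)\times\Omega_0$.
An asymptotic sum $U\sim\sum_jWQ_j$ has the required properties.

Finally we apply Lemma~\ref{lem:nf}(i) with $\theta=s$. It gives
$\Psi=\omega\cdot(s+\Phi_\nu(x,y))$ and \eqref{eq:U}, with $\omega=1$ on
$\Gamma_g$. Thus $s+\Phi_\nu$ vanishes exactly on $\Gamma_g$ and has the same
differential as $\Psi$ there. This gives the properties of $\Phi_\nu$. Also
$a_0^\nu(x,x)$ is the symbol of $U(0)\equiv S$. By Lemma~\ref{lem:nf}(iii),
applied to the $\mathrm{id}$-phases $\varphi$ and $\Psi(0,\cdot,\cdot)$, this
symbol is $e_0(x,x)$. Now \eqref{eq:S} gives \eqref{eq:a0}.
\end{proof}

We put $U_\nu(s)=U(\epsilon_\nu s)$. We choose a representative which vanishes
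for $x$ outside a compact subset of $\Omega$, and regard it as a regular family
with kernel on $(-\delta,\delta)\times X\times\Omega_0$. If $x_0\notin X_\nu$,
we put $U_\nu=0$.

\begin{lemma}\label{lem:duh}
On $\Omega_0$ and for $|s|<\delta$ we have $e^{isT}S_\nu\approx U_\nu(s)$ and
$e^{isT}\approx U_-(s)+U_+(s)$.
\end{lemma}
\begin{proof}
Let $U'=(\mathbf S+R)U_\nu$, with $R$ from Lemma~\ref{lem:glob}. For
$u\in\cCc(\Omega_0)$, the map $s\mapsto U'(s)u$ is smooth with values in
$\cH^\infty$. Since $\mathbf SU_\nu\equiv\mathbf SS_\nu U_\nu\equiv U_\nu$, the
kernel of $U'-U_\nu$ is smooth on $(-\delta,\delta)\times X\times\Omega_0$. Let
$\zeta\in\cCc(\Omega)$ be equal to $1$ near the $x$-support of $U_\nu$. Using
the pseudolocality of $P$, Lemma~\ref{lem:glob}, the relation
$S_{-\nu}PS_\nu\equiv0$ and Theorem~\ref{thm:par}, we get
\[
TU'=\Pi PU'\approx\Pi\zeta PU_\nu\approx\mathbf S\zeta PU_\nu
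\approx D_sU_\nu\approx D_sU' .
\]
Also $U'(0)=\Pi U'(0)\approx\Pi S_\nu$. Differentiating $e^{-isT}U'(s)u$ gives
\[
U'(s)u-e^{isT}U'(0)u=i\int_0^se^{i(s-s')T}\big((D_s-T)U'\big)(s')u\,ds' .
\]
Since $\|e^{isT}\|\leq1$, the first claim follows. The second follows by summing
over $\nu$, because $e^{isT}=e^{isT}\Pi\approx e^{isT}\mathbf S$.
\end{proof}

Lemma~\ref{lem:duh} controls the error only in $L^2(X)$. Smoothness of its
kernel over $D\times D$ comes from using this estimate on both sides.

\begin{lemma}\label{lem:int}
Let $\Omega_1,\Omega_2$ be coordinate balls and $I$ an open interval. Suppose
that $e^{-isT}\approx V_1(s)$ on $\Omega_1$ and $e^{isT}\approx V_2(s)$ on
$\Omega_2$ for $s\in I$, where $V_1,V_2$ are regular. Then the kernel of
$e^{isT}-V_2(s)$ is a continuous function of $s\in I$ with values in
$\cC(\Omega_1\times\Omega_2)$. Under {\rm(A)} it is smooth on
$I\times\Omega_1\times\Omega_2$.
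\end{lemma}
\begin{proof}
Let $v\in\cCc(\Omega_1)$ and $u\in\cCc(\Omega_2)$, and put
$v_\xi=e^{i\jb{x,\xi}}v$, $u_\eta=e^{i\jb{y,\eta}}u$. We estimate the localized
Fourier transform
\[
b(s,\xi,\eta)=\big((e^{isT}-V_2(s))u_\eta\,\big|\,v_\xi\big)
\]
for $s$ in a compact interval. It is continuous in $s$, and the hypothesis on
$V_2$ gives $|b|\leq C_N\jb\eta^{-N}$ for all $N$. We also have
\[
b=\big(u_\eta\,\big|\,(e^{-isT}-V_1(s))v_\xi\big)
+\big((V_1(s)^*-V_2(s))u_\eta\,\big|\,v_\xi\big).
\]
By the hypothesis on $V_1$ and regularity, for every $N$ there is $M$ with
$|b|\leq C\jb\xi^{-N}\jb\eta^M$. The geometric mean of the two bounds shows that
$b$ decreases rapidly in $(\xi,\eta)$, uniformly in $s$. Fourier inversion
proves the first claim.

Under (A), $\Pi P$ maps $\cH^\infty$ continuously to itself, so
$D_s^je^{isT}u_\eta=e^{isT}(\Pi P)^j\Pi u_\eta$. Thus every $\pr_s^jb$ is bounded
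by a power of $\jb\eta$. The interpolation inequality
$\|b\|_{\mathscr C^j}^2\leq C\|b\|_{\mathscr C^0}\|b\|_{\mathscr C^{2j}}$ in the
variable $s$ shows that every $\pr_s^jb$ decreases rapidly in $(\xi,\eta)$.
\end{proof}

\begin{theorem}\label{thm:wave}
Let $x_0,y_0\in D$. Define $K$ by \eqref{eq:K} and Theorem~\ref{thm:par} if
$x_0=y_0$, and put $K=0$ otherwise. There are $\delta>0$ and neighborhoods
$\Omega_1\ni x_0$, $\Omega_2\ni y_0$ such that
\begin{equation}\label{eq:wave}
E(s,x,y):=e^{isT}(x,y)-\int_\R e^{is\mu}K(x,y,\mu)d\mu
\end{equation}
is a continuous function of $s\in(-\delta,\delta)$ with values in
$\cC(\Omega_1\times\Omega_2)$. Under {\rm(A)} it is smooth in $(s,x,y)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:duh} at $x_0$ and at $y_0$, and then Lemma~\ref{lem:int}.
If $x_0=y_0$, the substitution $\mu=\epsilon_\nu t$ in \eqref{eq:U} gives
$U_-+U_+\equiv\int e^{is\mu}Kd\mu$ near $(0,x_0,x_0)$. If $x_0\neq y_0$, the
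kernel of $U_-+U_+$ is smooth near $(0,x_0,y_0)$.
\end{proof}

\section{Asymptotic expansion for the spectral operator}
In this part we deduce the results of the introduction from
Theorem~\ref{thm:wave}. The argument uses only the spectral theorem, so it does
not matter whether the spectrum is discrete.

\subsection{Tauberian estimates and the semi-classical expansions}
We take $\delta$ and the balls $\Omega_1,\Omega_2$ so small that
Theorem~\ref{thm:wave} applies near the closures of $\Omega_1\times\Omega_1$,
$\Omega_2\times\Omega_2$ and $\Omega_1\times\Omega_2$. If $x_0=y_0$, we take
$\Omega_1=\Omega_2$, and this is the set $\Omega$ of Theorem~\ref{thm:main}.
Since $\im\Phi_\nu\geq0$,
\begin{equation}\label{eq:Kb}
\|K(\cdot,\cdot,\mu)\|_{\mathscr C^\ell}\leq C_\ell\jb\mu^{n+\ell}.
\end{equation}
For a bounded, rapidly decreasing Borel function $h$ we put
\[
\cE(h):=h(T)(x,y)-\int_\R h(\mu)K(x,y,\mu)d\mu\quad\text{on }
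\Omega_1\times\Omega_2 .
\]
If $\hat h\in\cCc((-\delta,\delta))$, then Fourier inversion and \eqref{eq:wave}
give
\begin{equation}\label{eq:band}
\cE(h)=\frac1{2\pi}\int\hat h(s)E(s)ds .
\end{equation}
We fix Schwartz functions $\rho,\varrho$ with
$\hat\rho,\hat\varrho\in\cCc((-\delta,\delta))$, such that $\hat\rho=1$ near
$0$, $\varrho\geq0$, and $\varrho\geq1$ on $[0,1]$.

\begin{lemma}\label{lem:taub}
For every bounded, rapidly decreasing Borel function $h$, the kernel of $h(T)$
is smooth on $\Omega_1\times\Omega_2$, and
\[
\|h(T)(x,y)\|_{\mathscr C^\ell}+\|\cE(h)\|_{\mathscr C^\ell}
\leq C_\ell\sum_{j\in\Z}\jb j^{n+\ell}\sup_{[j,j+1)}|h| .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Kb} and \eqref{eq:band}, the kernel of $\varrho(T-j)$ is
$O(\jb j^{n+\ell})$ in $\mathscr C^\ell(\Omega_i\times\Omega_i)$ for every
$\ell$. Put $\Pi_j=\one_{[j,j+1)}(T)$. For $u\in\cCc(\Omega_i)$, integration by
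parts gives
\[
\|\Pi_j\pr^\gamma u\|^2\leq(\varrho(T-j)\pr^\gamma u\,|\,\pr^\gamma u)
\leq C_\gamma\jb j^{n+2|\gamma|}\|u\|_{L^1}^2 .
\]
Hence, for $u\in\cCc(\Omega_2)$ and $v\in\cCc(\Omega_1)$,
\begin{align*}
|(h(T)\pr^{\gamma'}u\,|\,\pr^\gamma v)|
&\leq\sum_j\sup_{[j,j+1)}|h|\cdot\|\Pi_j\pr^{\gamma'}u\|\,\|\Pi_j\pr^\gamma v\|\\
&\leq C\,\|u\|_{L^1}\|v\|_{L^1}\sum_j\jb j^{n+|\gamma|+|\gamma'|}
\sup_{[j,j+1)}|h| .
\end{align*}
A bounded bilinear form on $L^1\times L^1$ has a bounded kernel. So all
derivatives of the kernel of $h(T)$ are bounded functions and obey the stated
estimate. The integral of $hK$ obeys it by \eqref{eq:Kb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The phases and amplitudes are those of Theorem~\ref{thm:par}. We put
$\check r=\hat\rho E$, which has the stated regularity by
Theorem~\ref{thm:wave}. By \eqref{eq:band},
\begin{equation}\label{eq:r}
\cE(f*\rho)=\frac1{2\pi}\int\hat f(s)\check r(s)ds
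=\int f(\mu)\,r(\cdot,\cdot,\mu)d\mu .
\end{equation}
So the left side of \eqref{eq:main} equals $\|\cE(f-f*\rho)\|_{\mathscr C^\ell}$.

Let $Y_N(\mu)=\one_{\{\mu>0\}}\mu^{N-1}/(N-1)!$ and $\Theta_N=Y_N-Y_N*\rho$.
Since $\hat\rho=1$ near $0$, convolution with $\rho$ fixes all polynomials.
Hence $\Theta_N$ is bounded and decreases rapidly at both ends of $\R$. Its
$N$-th derivative is the Dirac mass minus $\rho$, so
$f-f*\rho=\Theta_N*f^{(N)}$. It follows that
\[
\sup_{[j,j+1)}|f-f*\rho|\leq C\int\jb{j-\mu}^{-n-\ell-2}|f^{(N)}(\mu)|d\mu .
\]
Lemma~\ref{lem:taub} and the inequality $\jb j\leq2\jb\mu\jb{j-\mu}$ give
\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sharp}]
Since $\int\rho=1$, for every $\mu\in\R$ we have
\begin{equation}\label{eq:ind}
|\one_J-\one_J*\rho|(\mu)\leq\int_{|\mu'|\geq\dist(\mu,\pr J)}|\rho(\mu')|d\mu' .
\end{equation}
So $\|\cE(\one_J-\one_J*\rho)\|_{\mathscr C^\ell}\leq Ck^{n+\ell}$ by
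Lemma~\ref{lem:taub}. Formula \eqref{eq:r} also holds for $f=\one_J$, and $r$ is
bounded in $\mathscr C^\ell$. Thus $\cE(\one_J*\rho)=O(k)$, which suffices
because $n\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sc}]
For $f=\chi(\cdot/k)$ the right side of \eqref{eq:main} is $O(k^{n+\ell+1-N})$,
and $N$ is arbitrary. The integral of $fK$ is the sum in \eqref{eq:sc}. Moreover
\[
\int f\,r\,d\mu=\frac1{2\pi}\int\hat\chi(s)\,\check r(s/k)\,ds .
\]
This tends to $\chi(0)\check r(0)$. Under (A), Taylor's formula gives its full
expansion, with $r_j=D_s^j\check r(0)/j!$. This proves (i). In (ii), the right
side of \eqref{eq:main} is $O(k^{n+\ell}w^{1-N})$, and $r=O(k^{-\infty})$ on the
support of $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weyl}]
For a bounded interval $J$, the projection $\one_J(T)$ has a smooth kernel on
$X\times X$ by Lemma~\ref{lem:taub}. So it has finite rank, equal to
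$\int_X\operatorname{tr}\one_J(T)(x,x)dV$. Cover $X$ by finitely many sets
$\Omega$, and use \eqref{eq:sharp}, \eqref{eq:a0} and
$\operatorname{tr}\tau^\nu_x=1$.
\end{proof}

\subsection{The remainder at a non-periodic point}
\begin{proof}[Proof of \eqref{eq:two}]
We first show that for each $s_0\neq0$ the kernel of $e^{isT}$ is, near
$(s_0,x_0,x_0)$, a continuous function of $s$ with values in smooth kernels.

Fix $\nu$ with $x_0\in X_\nu$. The operators $S_\nu$ of two charts agree on the
overlap modulo smoothing operators, because both decompositions add up to $\Pi$
and the wave front sets of $S_-$ and $S_+$ are disjoint. The orbit segment from
$x_0$ to $g^\nu_{-\epsilon_\nu s_0}x_0$ is compact in $D$. So for a large
integer $M$, each of the points $y_j=g^\nu_{-\epsilon_\nu js_0/M}x_0$,
$0\leq j\leq M$, has a neighborhood on which Lemma~\ref{lem:duh} provides a
parametrix $U^{(j)}_\nu$ for times near $s_0/M$. Let $\zeta_j$ be a cut-off
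supported in this neighborhood and equal to $1$ near $y_j$. Put
\[
V^{(1)}(s)=U_\nu^{(0)}(s/M),\qquad
V^{(j+1)}(s)=U_\nu^{(j)}(s/M)\,\zeta_j\,V^{(j)}(s).
\]
The family $V^{(j)}$ is regular, and its kernel is smooth off
$\{y=g^\nu_{\epsilon_\nu js/M}x\}$. For $(s,y)$ near $(s_0,x_0)$ it is therefore
singular only where $x$ is close to $y_j$. Since
$S_\nu U^{(j-1)}_\nu\equiv U_\nu^{(j-1)}$, it follows that
$V^{(j)}\equiv S_\nu\zeta_jV^{(j)}$ for such $(s,y)$ and all $x\in X$.
Lemma~\ref{lem:duh} now gives $e^{isT/M}V^{(j)}\approx V^{(j+1)}$. By induction,
$e^{isT}S_\nu\approx V^{(M)}(s)$ near $(s_0,x_0)$. The orbit is not periodic, so
$y_M\neq x_0$, and the kernel of $V^{(M)}$ is smooth near $(s_0,x_0,x_0)$. We
sum over $\nu$, repeat the construction for $-s_0$, and apply
Lemma~\ref{lem:int}. This proves the claim.

The integral in \eqref{eq:wave} is also smooth near $(s_0,x_0,x_0)$, because
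$\epsilon_\nu s+\Phi_\nu\neq0$ there. Fix $L\geq1$. By compactness, $E$ is
continuous on $[-L\delta,L\delta]$ with values in the smooth kernels on some
neighborhood of $(x_0,x_0)$. On this neighborhood \eqref{eq:band} holds for all
$\hat h\in\cCc((-L\delta,L\delta))$.

From now on all kernels are evaluated at $(x_0,x_0)$. Constants $C$ do not
depend on $L$, while constants $C_L$ may. Let $J=\pm[0,k]$ and
$\rho_L=L\rho(L\,\cdot)$. As in \eqref{eq:r}, $\cE(\one_J*\rho_L)$ is the
integral over $J$ of the Fourier transform of a compactly supported continuous
function. By the Riemann--Lebesgue lemma it is $o(k)$.

By Lemma~\ref{lem:taub}, $h\mapsto h(T)(x_0,x_0)$ is integration against a
tempered measure with values in the non-negative matrices. Let
$I_j=[j/L,(j+1)/L)$. Applying \eqref{eq:band} to $\varrho(L\,\cdot-j)$ and using
\eqref{eq:Kb}, we get
\[
\operatorname{tr}\one_{I_j}(T)(x_0,x_0)+\int_{I_j}|K|\,d\mu
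\leq CL^{-1}\jb{j/L}^n+C_L .
\]
By \eqref{eq:ind} with $\rho_L$ in place of $\rho$,
\[
\sup_{I_j}|\one_J-\one_J*\rho_L|\leq C\sum_{\mu_0\in\pr J}\jb{j-L\mu_0}^{-n-2}.
\]
Summation over $j$ gives $|\cE(\one_J-\one_J*\rho_L)|\leq Ck^n/L+C_L$. Hence
$\limsup_{k\to\infty}k^{-n}|\cE(\one_J)|\leq C/L$. Since $L$ is arbitrary,
$\cE(\one_J)=o(k^n)$. Integrating the expansion of $a^\nu(x_0,x_0,t)$ gives
\eqref{eq:two}, and the proof of Theorem~\ref{thm:sharp} is complete.
\end{proof}

\subsection{Examples with circle and torus actions}\label{s:ex}
Suppose that $X$ has a transversal CR circle action with generator $Y$, and that
the metric and $dV$ are invariant. Then $\Pi$ commutes with the elliptic
operator $\Box_b^{(q)}-Y^2$, so (A) holds for every $q$ and every Levi form.
This covers the circle bundle of any Hermitian holomorphic line bundle over a
compact complex manifold. The operator $P$ need not be invariant.

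Next let $X$ be the unit sphere in $\C^{n+1}$, with the Euclidean metric and
volume and the usual Szeg\H{o} projection. Write $z_j=|z_j|e^{i\theta_j}$, and
for $c\in\R^{n+1}$ take $P=-i\sum_jc_j\pr_{\theta_j}$. Only one sign $\nu$
occurs, $p_\nu=\sum_jc_j|z_j|^2$, and $Tz^\gamma=\jb{c,\gamma}z^\gamma$. Thus,
for $z\in D$,
\begin{equation}\label{eq:sph}
f(T)(z,z)=\frac1{2\pi^{n+1}}\sum_\gamma f(\jb{c,\gamma})\,
\frac{(n+|\gamma|)!}{\gamma!}\,|z^\gamma|^2 .
\end{equation}

For $c=(1,\dots,1)$ all Reeb orbits are periodic, and $\one_{[0,k]}(T)(z,z)$
jumps by $(k+n)!/(2\pi^{n+1}k!)$ at each positive integer $k$. So the remainder
in \eqref{eq:sharp} is not $o(k^n)$, and the dynamical hypothesis of
\eqref{eq:two} cannot be dropped. Now fix $w\geq1$, and let $\chi\geq0$ be a
non-zero test function supported in $(0,1/w)$. Then $\chi((T-k)/w)=0$ for every
integer $k$, while the integral in Corollary~\ref{cor:sc}(ii) is comparable to
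$k^n$ on the diagonal. So the width of the window cannot be kept bounded.

Finally take $n=1$ and $c=(1,-\sqrt2)$. The eigenvalues are dense in $\R$, and
Theorem~\ref{thm:main} applies on $D=\{|z_1|^2\neq\sqrt2\,|z_2|^2\}$. Let
$z\notin D$, let $\chi\geq0$ be a non-zero test function, and fix a large $k$.
For $|\gamma|=m$ the numbers $m!\,|z^\gamma|^2/\gamma!$ form a binomial
distribution. Under it, $\jb{c,\gamma}$ has mean zero and takes its values in a
progression of step $1+\sqrt2$. By Stirling's formula, for large $m$ the terms
of \eqref{eq:sph} with $|\gamma|=m$ and $f=\chi(\cdot/k)$ add up to at least a
constant times $m^{1/2}$. So the series diverges. A continuous kernel of
$\chi(k^{-1}T)$ near $(z,z)$ would bound its partial sums, and therefore no such
kernel exists. In this example $D$ is exactly the set of points at which the
conclusion of Theorem~\ref{thm:main} holds.

\begin{thebibliography}{HHMS23}
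\bibitem[Bo87]{Bo87} H.~P. Boas, \emph{The Szeg\H{o} projection: Sobolev
estimates in regular domains}, Trans. Amer. Math. Soc. \textbf{300} (1987),
109--132.

\bibitem[BSt91]{BSt91} H.~P. Boas and E.~J. Straube, \emph{Sobolev estimates for
the complex Green operator on a class of weakly pseudoconvex boundaries}, Comm.
Partial Differential Equations \textbf{16} (1991), 1573--1582.

\bibitem[BG81]{BG81} L. Boutet de Monvel and V. Guillemin, \emph{The spectral
theory of Toeplitz operators}, Ann. of Math. Studies 99, Princeton University
Press, 1981.

\bibitem[BSj76]{BSj76} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la
singularit\'e des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque
\textbf{34--35} (1976), 123--164.

\bibitem[CHH24]{CHH24} C.-C. Chang, H. Herrmann and C.-Y. Hsiao, \emph{On the
second coefficient in the semi-classical expansion of Toeplitz operators},
arXiv:2412.11697.

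\bibitem[CR22]{CR22} R. Chang and A. Rabinowitz, \emph{Szeg\H{o} kernel
asymptotics and concentration of Husimi distributions of eigenfunctions},
arXiv:2202.14013.

\bibitem[CS01]{CS01} S.-C. Chen and M.-C. Shaw, \emph{Partial differential
equations in several complex variables}, AMS/IP Studies in Advanced Mathematics
19, 2001.

\bibitem[DG75]{DG75} J.~J. Duistermaat and V. Guillemin, \emph{The spectrum of
positive elliptic operators and periodic bicharacteristics}, Invent. Math.
\textbf{29} (1975), 39--79.

\bibitem[GH23]{GH23} A. Galasso and C.-Y. Hsiao, \emph{Toeplitz operators on CR
manifolds and group actions}, J. Geom. Anal. \textbf{33} (2023),
arXiv:2108.11061.

\bibitem[HHMS23]{HHMS23} H. Herrmann, C.-Y. Hsiao, G. Marinescu and W.-C. Shen,
\emph{Semi-classical spectral asymptotics of Toeplitz operators on CR
manifolds}, arXiv:2303.17319.

\bibitem[H\"o68]{Ho68} L. H\"ormander, \emph{The spectral function of an
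elliptic operator}, Acta Math. \textbf{121} (1968), 193--218.

\bibitem[H\"o03]{Ho03} L. H\"ormander, \emph{The analysis of linear partial
differential operators I}, Classics in Mathematics, Springer, 2003.

\bibitem[Hs10]{Hs10} C.-Y. Hsiao, \emph{Projections in several complex
variables}, M\'em. Soc. Math. Fr. \textbf{123} (2010).

\bibitem[HM17]{HM17} C.-Y. Hsiao and G. Marinescu, \emph{On the singularities of
the Szeg\H{o} projections on lower energy forms}, J. Differential Geom.
\textbf{107} (2017), 83--155.

\bibitem[Ko86]{Ko86} J.~J. Kohn, \emph{The range of the tangential
Cauchy--Riemann operator}, Duke Math. J. \textbf{53} (1986), 525--545.

\bibitem[MS75]{MS75} A. Melin and J. Sj\"ostrand, \emph{Fourier integral
operators with complex-valued phase functions}, Lecture Notes in Math. 459,
Springer, 1975, 120--223.

\bibitem[PS26]{PS26} M. Palmieri and W.-C. Shen, \emph{Toeplitz coefficients and
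the Lu--Tian correspondence on Sasakian manifolds}, arXiv:2611.21343.

\bibitem[Pa08]{Pa08} R. Paoletti, \emph{On the Weyl law for Toeplitz operators},
arXiv:0806.0225.

\bibitem[Pa23]{Pa23} R. Paoletti, \emph{Poisson and Szeg\H{o} kernel scaling
asymptotics on Grauert tube boundaries (after Zelditch, Chang and Rabinowitz)},
arXiv:2308.09317.

\bibitem[RS75]{RS75} M. Reed and B. Simon, \emph{Methods of modern mathematical
physics II}, Academic Press, 1975.

\bibitem[Sh25]{Sh25} W.-C. Shen, \emph{Spectral asymptotics of semi-classical
Toeplitz operators on Levi non-degenerate CR manifolds}, arXiv:2505.13014.

\bibitem[SZ02]{SZ02} C.~D. Sogge and S. Zelditch, \emph{Riemannian manifolds
with maximal eigenfunction growth}, Duke Math. J. \textbf{114} (2002), 387--437.

\bibitem[Tr67]{Tr67} F. Tr\`eves, \emph{Topological vector spaces, distributions
and kernels}, Academic Press, 1967.

\bibitem[Ze97]{Ze97} S. Zelditch, \emph{Index and dynamics of quantized contact
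transformations}, Ann. Inst. Fourier \textbf{47} (1997), 305--363.

\bibitem[Ze20]{Ze20} S. Zelditch, \emph{$L^\infty$ norms of Husimi distributions
of eigenfunctions}, arXiv:2010.13212.
\end{thebibliography}
\end{document}
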